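\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\QT}{\mathcal{Q}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\Gb}{\overline{\Gamma}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\runin}[1]{\medskip\noindent\emph{#1}}

\title{Subvarieties of the moduli space of curves\\ with split normal sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

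A complex submanifold $N$ of a complex manifold $M$ has a normal sequence
\[ 0\to T_N\to T_M|_N\to \nu_{N/M}\to 0, \]
and $N$ is called \emph{split} if this sequence splits holomorphically. A totally geodesic submanifold of a K\"ahler manifold is split. The converse problem goes back to Van de Ven \cite{VdV}, who proved that the split compact submanifolds of projective space are linear. Analogues are known for complex tori and ball quotients \cite{Jah,Mok}. The moduli space of curves $\M_{g,n}$ is not locally homogeneous, and it has interesting subvarieties of both kinds. Loci of Galois covers are split, a fact of the type used by Donagi and Witten \cite{DW} in their study of supermoduli space. These loci are also totally geodesic for the Teichm\"uller metric, as are Teichm\"uller curves and the surfaces found in \cite{MMW,EMMW}. In dimension one, M\"oller \cite{Mol} characterized the totally geodesic subvarieties algebraically, by a maximal Higgs summand in a variation of Hodge structure. We prove an analogue of Van de Ven's theorem for $\M_{g,n}$ in every dimension.

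Since $\M_{g,n}$ is not compact, subvarieties will come with a normal crossings compactification, and the normal sequence will be the logarithmic one. We call a subvariety \emph{transverse} if each node is pinched along only one local branch of its boundary. The precise definitions are in Section \ref{sec:split}.

\begin{theorem}\label{main}
Let $N$ be a transverse subvariety of $\M_{g,n}$. If the logarithmic normal sequence of $N$ splits, then $N$ is totally geodesic for the Teichm\"uller metric.
\end{theorem}

Together with its proof, this has the following consequences. Parts (b) and (c) do not require transversality.

\begin{corollary}\label{cor}
\emph{(a)} For each $(g,n)$, the split transverse subvarieties of $\M_{g,n}$ of dimension at least two have only finitely many distinct images.

\emph{(b)} No complete subvariety of $\M_{g,n}$ of positive dimension is split.

\emph{(c)} A subvariety, in the sense of Section \ref{sec:split}, which is totally geodesic for the Weil--Petersson metric is totally geodesic for the Teichm\"uller metric.
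\end{corollary}

A splitting is a holomorphic family of projections $P$ on the spaces of quadratic differentials of the curves parameterized by $N$. These spaces carry the $L^1$ norm, which is dual to the Teichm\"uller norm. We will show that
\begin{equation}\label{normone}
\|P\|=1\quad\text{at every point of }N,
\end{equation}
and this implies that $N$ is totally geodesic (Lemma \ref{S3}).

There are two steps in the proof of \eqref{normone}. The first is analytic. A maximum principle (Theorem \ref{maxprinciple}) shows that $\|P\|$ is controlled by its values at the deepest points of the boundary. There $P$ reduces to a constant matrix acting on the residues at the nodes, and \eqref{normone} holds if this matrix has non-negative entries (Lemma \ref{S2}). The second step is algebraic. Each boundary curve through a deepest point expresses some entries of the matrix as combinations of others, with degrees of $\psi$-classes as coefficients. Since a stable curve is connected, these relations force the entries to be non-negative (Lemma \ref{S1}). Transversality is used only in the second step. We do not know whether it can be omitted from Theorem \ref{main}.

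Section \ref{sec:split} contains the definitions, some examples, and the finiteness theorem of Wright. In Section \ref{sec:quad} we describe how the $L^1$ norm varies in families of smooth curves and near a nodal curve. Section \ref{sec:res} studies a splitting along the boundary. The main results are proved in Section \ref{sec:norm}, and the maximum principle is proved in the appendix.

\section{Preliminaries: Split and totally geodesic subvarieties}\label{sec:split}

We work over $\C$ and assume $2g-2+n>0$. Let $\Mb_{g,n}$ be the stack of stable pointed curves, and $\partial$ its boundary.

A \emph{subvariety} of $\M_{g,n}$ will mean a connected smooth projective variety $\Nb$ of dimension $d>0$ with a morphism $f:\Nb\to\Mb_{g,n}$, subject to two conditions:
\begin{itemize}
\item $D=f^{-1}(\partial)_{\rm red}$ is a simple normal crossings divisor, possibly empty;
\item the logarithmic codifferential
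\[ \kappa:\ Q:=f^*\Omega_{\Mb_{g,n}}(\log\partial)\longrightarrow\Omega_{\Nb}(\log D) \]
is surjective.
\end{itemize}
We put $N=\Nb\setminus D$ and refer to the subvariety simply as $N$. The map $N\to\M_{g,n}$ is a proper immersion. It need not be injective, so level structures are allowed. We say that $N$ is \emph{complete} if $D$ is empty.

The subvariety is \emph{split} if $\kappa$ has a right inverse $\sigma$. In that case we set
\[ P=\sigma\kappa\in\operatorname{End}(Q). \]
Thus $P^2=P$, $\kappa P=\kappa$ and $\ker P=\ker\kappa$.

\runin{The boundary.} For $y\in\Nb$ let $X_y$ be the corresponding stable curve and $S(y)$ its set of nodes. Let $D_a=\{s_a=0\}$ be the components of $D$ through $y$. Near a node $i\in S(y)$ the family has the form $zw=t_i$, where
\begin{equation}\label{mult}
t_i=(\text{unit})\cdot\prod_a s_a^{m_{ia}},\qquad m_{ia}\in\mathbb Z_{\ge0}.
\end{equation}
We say that $N$ is \emph{transverse} if for every $y$ and every $i\in S(y)$ exactly one $m_{ia}$ is non-zero. Multiplicities are allowed, and several nodes may be pinched along the same $D_a$.

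The \emph{strata} of $\Nb$ are the connected components of the sets $\bigcap_{a\in I}D_a\setminus\bigcup_{a\notin I}D_a$. They include $N$ itself. The closure $\Yb$ of a stratum $Y$ is smooth and projective. We write $S(Y)$ for the set of nodes present along $Y$. These nodes, their branches, and the components into which they cut the curve can all be labelled on a finite \'etale cover of $\Yb$. We pass to such covers without changing notation.

\begin{example}
Subvarieties of dimension one are transverse. So is a general complete intersection in a smooth projective level cover of $\Mb_{g,n}$ with simple normal crossings boundary.
\end{example}

\begin{example}
On a locus of curves with an action of a finite group $G$, the tangent space consists of the $G$-invariant deformations. Averaging over $G$ splits the normal sequence, also at stable curves. Here $P$ is an average of isometries, so \eqref{normone} is evident.
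\end{example}

\begin{example}
A fibre of $\M_{g,1}\to\M_g$, $g\ge2$, is a complete subvariety. The extension class of its normal sequence is the Kodaira--Spencer isomorphism, so it is not split. This is the simplest case of Corollary \ref{cor}(b).
\end{example}

We say that $N$ is \emph{totally geodesic} if its universal cover maps onto a closed submanifold of Teichm\"uller space which contains the complete Teichm\"uller geodesic through any two of its points.

\begin{theorem}[Wright \cite{Wri}]\label{wright}
Each $\M_{g,n}$ contains only finitely many totally geodesic subvarieties of dimension greater than one.
\end{theorem}

\section{Preliminaries: Quadratic differentials, their norms and their residues}\label{sec:quad}

\subsection{Smooth curves}

Let $\T$ be a Teichm\"uller space and $\QT$ its cotangent bundle. A point of $\QT$ is a smooth pointed curve $X$ with a quadratic differential $q$ having at most simple poles at the marked points. The norm $\|q\|=\int_X|q|$ is dual to the Teichm\"uller norm under the pairing $\int_X\mu q$ with Beltrami differentials. On a disconnected curve, the norm of $q$ is the sum of the norms on the components. The dual norm is then the maximum of the Teichm\"uller norms.

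\runin{Teichm\"uller discs.} A non-zero $q=dz^2$ generates the holomorphic disc $t\mapsto(dz+t\,d\bar z)^2$, $|t|<1$, in $\QT$. Let $\Theta(q)$ be its velocity at $t=0$. It lies over the unit vector $\bar q/|q|$. We use the following classical facts.
\begin{enumerate}
\item[(F1)] The vector field $\Theta$ is continuous off the zero section and invariant under positive scaling. It generates the Teichm\"uller geodesic flow, which together with $\C^*$ generates the action of $GL_2^+(\R)$. The differentials with given orders of zeros and poles form a locally closed submanifold of $\QT$, on which the flow is smooth and complete. The frontier of such a \emph{stratum of differentials} lies in strata of smaller dimension and in the zero section \cite{Vee90}.
\item[(F2)] A holomorphic map from the unit disc to $\T$ has derivative of norm at most $1$ at the origin. Equality holds only for Teichm\"uller discs \cite{Roy,EKK}.
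\item[(F3)] Every non-zero $q$ has a flat cylinder \cite{Mas86}. Stretching this cylinder shows that the $GL_2^+(\R)$-orbit of $q$ has unbounded image in moduli space.
\item[(F4)] At a cusp of a Teichm\"uller curve, the generating differential decomposes into cylinders. The limiting stable curve is obtained by pinching exactly their core curves \cite{Vee89,Mas75}. Each cylinder becomes infinitely long, so the limit of the generating line of differentials has a double pole at every node.
\end{enumerate}

\runin{Variation of the norm.} For a continuous function $h$ near $0\in\C$, put
\[ \Delta h=\liminf_{\rho\to0}\ \frac1{\rho^2}\Big(\frac1{2\pi}\int_0^{2\pi}h(\rho e^{i\theta})\,d\theta-h(0)\Big). \]
This operator is superadditive. It equals $\partial_t\partial_{\bar t}h(0)$ for smooth $h$, and $\Delta h\le0$ if $0$ is a local maximum.

The next lemma is a curvature bound of the kind introduced by Royden \cite{Roy}. Its equality case is close to Forni's spectral gap lemma \cite{For}. We need it for differentials with arbitrary zeros.

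\begin{lemma}\label{variation}
Let $(X_t,q_t)$ be a holomorphic family of quadratic differentials on smooth pointed curves, possibly disconnected. Suppose that $q_0\ne0$ and that the velocity of $X_t$ at $0$ has norm at most $1$.
\begin{enumerate}
\item[\emph{(a)}] $\Delta\log\|q_t\|\ge-1$.
\item[\emph{(b)}] If $X_0$ is connected and equality holds, then the velocity of $(X_t,q_t)$ at $0$ is $e^{i\theta}\Theta(q_0)$ for some $\theta$, modulo the tangent line to $\C^*q_0$.
\item[\emph{(c)}] If $X_0$ is connected and this velocity is $\Theta(q_0)$, then the mean of $\|q_t\|$ over $|t|=\rho$ is $\|q_0\|(1-\rho^2)+o(\rho^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent the velocity of $X_t$ by $\mu$ with $\|\mu\|_\infty\le1$. The projection from Beltrami coefficients to $\T$ is a holomorphic split submersion. So $X_t$ is given by a holomorphic family $\mu_t=t\mu+O(t^2)$, with quasiconformal maps $w_t:X_0\to X_t$. The codifferential of the projection sends $q_t$ to
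\[ \hat q_t=(q_t\circ w_t)(\partial w_t)^2\in L^1(X_0). \]
Hence $\hat q_t$ is holomorphic in $t$. The pair $(\mu,\hat q_0')$ determines the velocity of $(X_t,q_t)$, and, for a fixed $\mu$, is determined by it. A change of variables gives
\begin{equation}\label{area}
\|q_t\|=\int|\hat q_t|\,(1-|\mu_t|^2)=\int|\hat q_t|-|t|^2\int|\mu|^2|q_0|+o(|t|^2).
\end{equation}
The vector $e^{i\theta}\Theta(q_0)$ corresponds to $\mu=e^{i\theta}\bar q_0/|q_0|$ and $\hat q_0'=0$.

In case (c) we take $\mu=\bar q_0/|q_0|$, so that $\hat q_t=q_0+t^2\phi+O(t^3)$. By dominated convergence,
\[ \int|\hat q_t|=\|q_0\|+\re\Big(t^2\int\mu\phi\Big)+o(|t|^2). \]
Now (c) follows from \eqref{area}.

For (a), discard the components on which $q_0=0$. This can only decrease $\Delta\log\|q_t\|$. After multiplying $q_t$ by a non-vanishing holomorphic function of $t$, we may assume that $\hat q_t=g_tq_0$ with $\int g_t|q_0|=1$ for all $t$. Then
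\[ \int|\hat q_t|-1=\int\big(|g_t|-\re g_t\big)|q_0|. \]
The integrand is non-negative. The series $g_t=1+tg'+\cdots$ converges almost everywhere, and so $|g_t|-\re g_t=\frac12(\im tg')^2+o(|t|^2)$ almost everywhere. Fatou's lemma and \eqref{area} give
\[ \Delta\log\|q_t\|\ \ge\ \frac14\int|g'|^2|q_0|-\int|\mu|^2|q_0|\ \ge\ -1. \]

If equality holds, then $g'=0$ and $|\mu|=1$ almost everywhere. Away from the zeros and the marked points, choose local coordinates $\zeta_t$, holomorphic in $t$, with $q_t=d\zeta_t^2$. Put $F_t=\zeta_t\circ w_t$. In the coordinate $\zeta_0$ we have $(\partial F_t)^2=g_t$ and $\bar\partial F_t=\mu_t\partial F_t$. By \cite{AB} we may differentiate at $t=0$, which gives $\partial\dot F=0$ and $\bar\partial\dot F=\mu$. So $\mu$ is antiholomorphic in $\zeta_0$. It has modulus one, and is therefore locally constant. Thus $\mu=e^{i\theta}\bar q_0/|q_0|$, proving (b).
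\end{proof}

\subsection{Nodal curves}

The fibre $Q_y$ is $H^0(X_y,\omega^{\otimes2}(\Sigma))$, where $\Sigma$ is the divisor of marked points. Near a node $zw=t_i$, a quadratic differential on $X_y$ or on a nearby curve has an expansion
\begin{equation}\label{laurent}
q=\Big(b_0+\sum_{l>0}b_lz^l+\sum_{l>0}b_{-l}w^l\Big)\frac{dz^2}{z^2}.
\end{equation}
Put $r_i(q)=-\pi b_0$. This is a holomorphic section of $Q^*$ near $y$. Along $\{t_i=0\}$ it is intrinsic: it is the pairing with $t_i\,\partial/\partial t_i$, and we call it the \emph{residue} at the node $i$. By \eqref{mult},
\begin{equation}\label{reskappa}
\Res_{D_a}\kappa(q)=\sum_im_{ia}\,r_i(q).
\end{equation}

Let $Q_y^0\subset Q_y$ be the common kernel of the $r_i$, $i\in S(y)$. It is the space of integrable quadratic differentials on the normalization of $X_y$, with the branches of the nodes counted as marked points. We give it the $L^1$ norm. Over a stratum $Y$ these spaces form a vector bundle $Q^0$. The map $\kappa$ restricts to a map $Q^0\to\Omega_Y$, which is the codifferential of the moduli map of the normalization. Over $N$ we have $Q^0=Q$.

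\begin{lemma}\label{limit}
Let $y_\nu$ be points of a stratum $Y$ converging to $y\in\Yb$. Put $S'=S(y)\setminus S(Y)$ and $L_i=-\log|t_i(y_\nu)|$ for $i\in S'$. Let $q_\nu\in Q^0_{y_\nu}$.
\begin{enumerate}
\item[\emph{(a)}] If $\|q_\nu\|$ is bounded, then $q_\nu$ is bounded in $Q$ and the numbers $L_ir_i(q_\nu)$ are bounded.
\item[\emph{(b)}] If $q_\nu\to q$ and $2L_ir_i(q_\nu)\to\beta_i$ for $i\in S'$, then $q\in Q^0_y$ and $\|q_\nu\|\to\|q\|+\sum_{i\in S'}|\beta_i|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|\cdot|_Q$ be a hermitian norm on $Q$. Scale the coordinates so that \eqref{laurent} holds on $|z|,|w|\le1$. Then its coefficients are uniformly $O(|q|_Q)$. For fixed $\delta<\frac12$ and large $\nu$, the integral of $|q_\nu|$ over the annulus $|z|,|w|<\delta$ is therefore
\[ 2|r_i(q_\nu)|\,(L_i+2\log\delta)+O(\delta\,|q_\nu|_Q). \]
The integral over the complement of these annuli extends continuously to $y$, where it defines a norm on $Q_y$. This gives (a). For (b), let first $\nu\to\infty$ and then $\delta\to0$.
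\end{proof}

\section{Splittings along the boundary}\label{sec:res}

From now on $N$ is split, and $\sigma$ and $P$ are fixed.

\subsection{The residue matrix}

\begin{lemma}\label{matrix}
For each stratum $Y$ there is a constant matrix $(c_{ik})_{i,k\in S(Y)}$ such that
\begin{equation}\label{cdef}
r_i(Pq)=\sum_{k\in S(Y)}c_{ik}\,r_k(q)\qquad\text{on }Q|_{\Yb},\quad i\in S(Y).
\end{equation}
In particular $P$ preserves $Q^0_y$ for every $y$.
\end{lemma}

\begin{proof}
The functional $r_i\circ\sigma$ is a section of $T_{\Nb}(-\log D)$ over $\Yb$. It induces a vector field $\xi$ on $\Yb$ tangent to $\Yb\setminus Y$. Since $\Yb$ is compact, the orbits of $\xi$ in $Y$ are holomorphic maps $\C\to Y$. Teichm\"uller space is a bounded domain, so the normalization of the curve is constant along each orbit. Hence $\xi$ annihilates $\kappa(Q^0)$, that is, $r_i\circ P$ vanishes on $Q^0$ over $Y$.

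The $r_k$, $k\in S(Y)$, are linearly independent at every point of $\Yb$. So \eqref{cdef} holds with holomorphic functions $c_{ik}$ on $\Yb$, and these are constant.
\end{proof}

We call $(c_{ik})$ the \emph{residue matrix} of $Y$, or of any point of $Y$. We write $\|P\|_y$ for the operator norm of $P$ on $Q^0_y$.

Two properties of the residue matrices will be used. First, \eqref{cdef} holds on all of $\Yb$. So if $y\in\Yb$, the residue matrix of $Y$ is a submatrix of that of $y$, and the latter satisfies
\begin{equation}\label{triangular}
c_{ik}=0\qquad\text{for }i\in S(Y),\ k\in S(y)\setminus S(Y).
\end{equation}
Second, $\kappa P=\kappa$ and \eqref{reskappa} give
\begin{equation}\label{fixed}
\sum_im_{ia}c_{ik}=m_{ka}.
\end{equation}

\begin{lemma}\label{closed}
Every compact stratum is a point. Consequently the closure of every stratum contains a stratum of dimension zero.
\end{lemma}

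\begin{proof}
Let $Y$ be compact. By Theorem \ref{maxprinciple} of the appendix, $P$ vanishes on $Q^0$ over $Y$. So $\kappa(Q^0)=0$, and the stable curve is constant along $Y$. A finite \'etale cover of a neighbourhood of $Y$ then maps to the Kuranishi space of this curve, and the $t_i$ are functions on that cover.

Since $\kappa$ is surjective, $\Omega_Y$ is generated by the forms $\sum_ie_i\,d\log t_i$ with $\sum_ie_im_{ia}=0$ for all $a$. It suffices to take integers $e_i$. Then $\prod t_i^{e_i}$ is a unit, so it is constant along $Y$. Hence $\Omega_Y=0$.
\end{proof}

\subsection{Boundary curves of a transverse subvariety}

In this subsection $N$ is also transverse. Let $y$ be a stratum of dimension zero, lying on $D_1,\dots,D_d$. Then $S(y)=S_1\sqcup\dots\sqcup S_d$, where $S_a$ is the non-empty set of nodes pinched along $D_a$. For $i\in S_a$ we abbreviate $m_{ia}$ to $m_i$.

By \eqref{triangular}, the residue matrix of $y$ is block diagonal with $d$ blocks. Its rank is at most $\operatorname{rank}P=d$, and every block is non-zero by \eqref{fixed}. So each block has rank one, and \eqref{fixed} shows that it has the form $c_{ik}=\alpha_im_k$. In view of \eqref{reskappa}, this says that
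\begin{equation}\label{alpha}
r_i(\sigma\omega)=\alpha_i\Res_{D_a}\omega\qquad\text{along }D_a,\quad i\in S_a.
\end{equation}
We define the \emph{weight} of the node $i$ to be $w_i=m_i\alpha_i\in\C$. By \eqref{fixed},
\begin{equation}\label{sumone}
\sum_{i\in S_a}w_i=1\qquad\text{for every }a.
\end{equation}

Fix $a$, and let $\Gamma$ be the one-dimensional stratum through $y$ on which the nodes of $S_a$ are smoothed. (If $d=1$ then $\Gamma=N$.) The points of $\Gb\setminus\Gamma$ are strata of dimension zero, and we call them \emph{cusps}. Write $\Omega$ for the sheaf of one-forms on $\Gb$ with at most simple poles at the cusps.

Normalizing the nodes of $S(\Gamma)$ gives connected stable pointed curves $X_j\to\Gb$, which are smooth over $\Gamma$. Let $Q_j$ be their bundles of quadratic differentials. By \eqref{alpha}, $\sigma$ maps $\Omega$ into $\bigoplus_jQ_j$. Let $\sigma_j:\Omega\to Q_j$ be the components. The composition $\kappa\sigma_j$ is multiplication by a constant $\lambda_j$, and $\sum_j\lambda_j=1$. Taking residues at any cusp gives
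\begin{equation}\label{lambda}
\lambda_j=\sum_{k\in X_j}w_k,
\end{equation}
where the sum is over the nodes that $X_j$ acquires at that cusp.

\begin{lemma}\label{curve}
If $\lambda_j=0$, then all terms of \eqref{lambda} vanish. Otherwise they are all positive multiples of $\lambda_j$.
\end{lemma}

\begin{proof}
This is clear if $\sigma_j=0$, so assume $\sigma_j\ne0$. Since $\sum\lambda_j=1$, the curve $\Gamma$ has a non-constant map to a moduli space of curves, and so is hyperbolic. Give it the metric $|dt|/(1-|t|^2)$, and put
\[ h=\log\|\sigma_j\omega\|-\log|\omega| \]
for any local generator $\omega$ of $\Omega$.

Let $t$ be a uniformizing coordinate centred at a point where $\sigma_j\ne0$. Then $|dt|=1-|t|^2$, so (F2) and Lemma \ref{variation}(a) give $\Delta h\ge0$. Hence $h+\varphi$ has no local maximum when $\varphi$ is smooth and strictly subharmonic, and $h$ is subharmonic. At a cusp with coordinate $s$ we have $|ds/s|\sim-2\log|s|$. By Lemma \ref{limit}(b), $e^h$ tends there to $\sum_{k\in X_j}|w_k|$. So $h$ is bounded above on a punctured compact curve, and is constant.

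Equality therefore holds in Lemma \ref{variation}(a). By part (b), the moduli map of $X_j$ sends a unit tangent vector to $e^{i\theta}\bar q/|q|$, where $q=\sigma_j\omega$. It follows that $|\kappa q|=\|q\|$, that is, $e^h=|\lambda_j|$. Thus
\[ \Big|\sum_{k\in X_j}w_k\Big|=\sum_{k\in X_j}|w_k|. \]
It also follows, by (F2), that $X_j$ is the family over a Teichm\"uller curve generated by $\sigma_j(\Omega)$. The map $\sigma_j$ is non-zero at the cusp, because the sum above equals $e^h>0$. By (F4), none of the $w_k$ vanishes.
\end{proof}

For $b\ne a$ and $i\in S_b$, let $\psi_{ij}$ be the sum of the degrees on $\Gb$ of the cotangent lines at those branches of $i$ which lie on $X_j$. The $\psi$-classes are nef, and have positive degree on every non-constant generically smooth family of stable pointed curves \cite{Kee}. So
\begin{equation}\label{psipos}
\psi_{ij}\ge0,\qquad\text{and $\psi_{ij}>0$ if $i$ has a branch on $X_j$ and $X_j$ acquires a node at $y$.}
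\end{equation}
Put $\nu_{ab}=-D_b\cdot\Gb$. Along $D_b$, equation \eqref{mult} identifies $\mathcal O(m_iD_b)$ with the product of the two tangent lines at the node $i$. Hence
\begin{equation}\label{psisum}
\sum_j\psi_{ij}=m_i\,\nu_{ab}.
\end{equation}

\begin{lemma}\label{average}
For every $j$ and every $b\ne a$,
\[ \nu_{ab}\,\lambda_j=\sum_{i\in S_b}\frac{\psi_{ij}}{m_i}\,w_i. \]
\end{lemma}

\begin{proof}
The residues along the $D_b$, $b\ne a$, give an exact sequence
\[ 0\to\Omega\to\Omega_{\Nb}(\log D)|_{\Gb}\to\mathcal O^{\,d-1}\to0. \]
Since $\Gamma$ has a cusp, $H^1(\Gb,\Omega)=0$. So there is a global section $\omega$ of the middle term with residue $1$ along the given $D_b$, and residue $0$ along the other components containing $\Gamma$.

Let $\phi_j$ be the restriction of $\sigma\omega$ to $X_j$. By \eqref{alpha}, it has constant residue $\alpha_i$ at the branches of the nodes $i\in S_b$, and at most simple poles at the other marked points. At a cusp $y'$ it has residue $\alpha_k\,e(y')$ at each new node $k$. Here $e(y')$ is the residue of $\omega$ along the component of $D$ that crosses $\Gb$ at $y'$.

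Consider the torus bundle over the moduli space of $X_j$ which parameterizes a non-zero tangent vector at each marked point. Its invariant logarithmic one-forms are the quadratic differentials with at most double poles at the marked points. The value of such a form on the generator of the rotation at a marked point is a universal constant times the residue there. So $\phi_j$ defines an invariant logarithmic one-form, with constant vertical part, on the induced torus bundle over $\Gb$. Pull it back by a meromorphic section of that bundle and apply the residue theorem. For a universal constant $C$ we obtain
\[ \sum_{i\in S_b}\alpha_i\psi_{ij}=C\sum_{y'}\sum_{k\in X_j}m_k\alpha_k\,e(y')=\Big(C\sum_{y'}e(y')\Big)\lambda_j, \]
where the second equality is \eqref{lambda}. The factor in parentheses does not depend on $j$. Summing over $j$ and using \eqref{sumone} and \eqref{psisum}, we find that it equals $\nu_{ab}$.
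\end{proof}

\section{The norm of a splitting}\label{sec:norm}

Theorem \ref{main} is a combination of three lemmas about a split subvariety $N$.

\begin{lemma}\label{S1}
If $N$ is transverse, then the residue matrices of the strata of dimension zero have non-negative entries.
\end{lemma}

\begin{lemma}\label{S2}
If the residue matrices of the strata of dimension zero have non-negative entries, then $\|P\|_y\le1$ for all $y\in\Nb$.
\end{lemma}

\begin{lemma}\label{S3}
If $\|P\|_y\le1$ for all $y\in N$, then $N$ is totally geodesic.
\end{lemma}

We first deduce the results stated at the beginning of the paper.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
The theorem follows from Lemmas \ref{S1}, \ref{S2} and \ref{S3}. Part (a) of the corollary then follows from Theorem \ref{wright}, and part (b) is Lemma \ref{closed} for $Y=N$.

For (c), suppose that $N$ is totally geodesic for the Weil--Petersson metric. This metric is K\"ahler, so $\ker\kappa$ is parallel over $N$ for the Chern connection. The orthogonal projection $P$ with kernel $\ker\kappa$ is therefore holomorphic over $N$. We use two standard estimates near a boundary point \cite{Mas76,Wol}. With $L_i=-\log|t_i|$ and $L=\max L_i$,
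\[ C^{-1}|q|_Q^2\le\|q\|_{WP}^2\le CL^3|q|_Q^2. \]
Moreover, if the $L_i$ tend to infinity at comparable rates, then
\[ \|q\|_{WP}^2=C_0\sum_iL_i^3|r_i(q)|^2+o(L^3)|q|_Q^2, \]
with a universal $C_0>0$. By the first estimate $P$ has logarithmic growth, so it extends holomorphically to $\Nb$. The extension is a projection with kernel $\ker\kappa$. Thus $N$ is split.

Let $y$ be a stratum of dimension zero, and put $\ell_i(x)=\sum_am_{ia}x_a$. For $x\in\R_{>0}^d$, approach $y$ along $s_a=e^{-\tau x_a}$, $\tau\to\infty$. The second estimate shows that $(c_{ik})$ is an orthogonal projection for the hermitian form $\sum\ell_i(x)^3|r_i|^2$. So $c_{ii}\ge0$, and $\ell_i(x)^3c_{ik}=\ell_k(x)^3\,\overline{c_{ki}}$ for all $x$. If $c_{ik}\ne0$, it follows that $\ell_k=\gamma\ell_i$ for a constant $\gamma>0$. At $y$, the functional $r_i\circ\sigma$ is a combination $\sum_a\xi_a\Res_{D_a}$. So \eqref{reskappa} gives
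\[ c_{ik}=\ell_k(\xi)=\gamma\,\ell_i(\xi)=\gamma\,c_{ii}\ge0. \]
Now apply Lemmas \ref{S2} and \ref{S3}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{S1}]
Let $y$ be a stratum of dimension zero. We show that all its weights are positive. Put $W_a=\sum_{k\in S_a}|w_k|$. Using the curve $\Gamma$ attached to $a$, Lemma \ref{curve} gives $W_a=\sum_j|\lambda_j|$. If $\nu_{ab}>0$, then Lemma \ref{average} and \eqref{psisum} give
\begin{equation}\label{contract}
W_a=\sum_j\Big|\sum_{i\in S_b}\frac{\psi_{ij}}{m_i\nu_{ab}}\,w_i\Big|\ \le\ \sum_{i\in S_b}|w_i|=W_b.
\end{equation}

Let $i\in S_b$ and $k\in S_a$ be nodes lying on a common irreducible component of $X_y$, and suppose $w_i\neq0$. We claim that $w_k$ is a positive multiple of $w_i$. Let $X_j$ be the component over $\Gamma$ which acquires the node $k$.

If $a=b$, then $X_j$ also acquires the node $i$, and the claim follows from Lemma \ref{curve}.

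If $a\ne b$, then $\psi_{ij}>0$ by \eqref{psipos}, so $\nu_{ab}>0$. By symmetry $\nu_{ba}>0$. So \eqref{contract} holds in both directions and is an equality. There is then no cancellation in the sum of Lemma \ref{average}, and $\lambda_j$ is a positive multiple of $w_i$. The claim again follows from Lemma \ref{curve}.

Some weight is non-zero by \eqref{sumone}. Since $X_y$ is connected, the claim shows that all weights are non-zero and have the same argument. By \eqref{sumone} they are positive.
\end{proof}

\begin{proof}[Proof of Lemma \ref{S2}]
By Lemma \ref{closed}, every residue matrix is a submatrix of that of a stratum of dimension zero. So all residue matrices are non-negative. Let $y_\nu$ be points of a stratum $Y$ converging to $y\in\Yb\setminus Y$. We claim that
\begin{equation}\label{limsup}
\limsup_\nu\|P\|_{y_\nu}\le\max\big(1,\|P\|_y\big).
\end{equation}

We use the notation of Lemma \ref{limit}, and write $(c_{ik})$ for the residue matrix of $y$. Take $q_\nu\in Q^0_{y_\nu}$ of norm one. After passing to a subsequence, $q_\nu\to q$ and $2L_kr_k(q_\nu)\to\beta_k$, with $\|q\|+\sum|\beta_k|=1$.

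Let $i\in S'$. The holomorphic functional $r_i\circ P-\sum_kc_{ik}r_k$ vanishes on each $D_a$ with $m_{ia}>0$, by \eqref{cdef} and \eqref{triangular}. So it is divisible by the product of the corresponding $s_a$. Since $L_i=-\sum_am_{ia}\log|s_a|+O(1)$, we get
\[ L_i\,r_i(Pq_\nu)=\sum_{k\in S'}L_ic_{ik}\,r_k(q_\nu)+o(1). \]
By \eqref{triangular} and \eqref{fixed}, $\sum_{i\in S'}L_ic_{ik}=L_k+O(1)$ for $k\in S'$. Since $c_{ik}\ge0$, it follows that
\[ \sum_{i\in S'}2L_i|r_i(Pq_\nu)|\le\sum_{k\in S'}|\beta_k|+o(1). \]
Lemma \ref{limit}(b) now gives $\limsup\|Pq_\nu\|\le\|Pq\|+\sum|\beta_k|$, which proves \eqref{limsup}.

Suppose the lemma fails, and let $Y$ be a stratum of least dimension on which $\|P\|$ somewhere exceeds $1$. By \eqref{limsup}, the set of points of $Y$ with $\|P\|\ge1+\epsilon$ is compact for every $\epsilon>0$. It is non-empty for small $\epsilon$. This contradicts Theorem \ref{maxprinciple}.
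\end{proof}

\begin{proof}[Proof of Lemma \ref{S3}]
Let $E$ be the image of $P$ over $N$, with its zero section removed. It is properly immersed in the bundle of non-zero quadratic differentials over $\M_{g,n}$. In the notation of the appendix, the hypothesis says that $\|q\|=\|q\|_*$ on $E$. By Lemma \ref{admissible}, through every $q\in E$ there is a disc in $E$ for which equality holds in Lemma \ref{variation}(a). By Lemma \ref{variation}(b), $\Theta$ is tangent to $E$.

Let $E^\circ\subset E$ be the dense open set of differentials whose zeros and poles have the generic orders. There $\Theta$ is smooth, and its flow is complete by (F1) and properness. So the complete Teichm\"uller geodesic generated by any $q\in E^\circ$ lifts to $N$. The induced metric on $N$ is complete. By the Arzel\`a--Ascoli theorem, the same lifting property holds for every $q\in E$.

Every unit tangent vector $v$ to $N$ arises in this way. Indeed, choose $\tilde q\in Q$ with $\langle\tilde q,v\rangle=\|\tilde q\|=1$. Then $q=P\tilde q$ satisfies $\langle q,v\rangle=1$ and $\|q\|\le1$, so $v=\bar q/|q|$.

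Let $y$ be a point of the universal cover $\widetilde N$. Lifting geodesics defines a map $T_y\widetilde N\to\widetilde N$. It is continuous, because lifts through an immersion are unique. Its composition with the map to Teichm\"uller space is injective and proper, by Teichm\"uller's theorem. By invariance of domain it is onto $\widetilde N$. Hence $\widetilde N$ is a closed submanifold of Teichm\"uller space and contains the geodesic through $y$ and any other of its points.
\end{proof}

\section{Appendix}

Here we prove the maximum principle. The proof uses only Section \ref{sec:quad} and Lemma \ref{matrix}.

\begin{theorem}\label{maxprinciple}
Let $Y$ be a stratum of a split subvariety. There is no $c>0$ for which the set $\{y\in Y:\|P\|_y\ge c\}$ is compact and non-empty.
\end{theorem}

\subsection{Admissible discs}

Over $Y$ we have $Q^0=\bigoplus_jQ_j$, with one summand for each component of the normalization. Locally on $Y$, each $Q_j$ maps to the cotangent bundle $\QT_j$ of a Teichm\"uller space $\T_j$. Let $E^0=P(Q^0)$. For $q\in E^0$ put
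\[ \|q\|_*=\min\{\|\tilde q\|:\ \tilde q\in Q^0,\ P\tilde q=q\}. \]
This is a continuous norm on the bundle $E^0$. If $E^0\neq0$, then $\|P\|_y$ is the maximum of $\|q\|/\|q\|_*$ on $E^0_y\setminus0$.

Let $q\in E^0_y$ be non-zero. A holomorphic disc $q(t)$ in $E^0$ with $q(0)=q$ is \emph{admissible} if $q(t)=P\tilde q(t)$ for a holomorphic disc $\tilde q(t)$ in $Q^0$ with the following properties:
\begin{enumerate}
\item[(i)] $\|\tilde q(0)\|=\|q\|_*$;
\item[(ii)] the velocity at $0$ of the induced disc in each $\T_j$ has norm at most $1$;
\item[(iii)] if $\tilde q_j(0)\ne0$, then $\tilde q_j(t)$ has velocity $\Theta(\tilde q_j(0))$ in $\QT_j$, and otherwise $\tilde q_j(t)\equiv0$.
\end{enumerate}
The velocity at $0$ of an admissible disc is an \emph{admissible vector}.

\begin{lemma}\label{admissible}
\emph{(a)} Along an admissible disc, $\Delta(-\log\|q(t)\|_*)\ge1$.

\emph{(b)} Admissible discs exist through every non-zero $q\in E^0$. If $q_\nu\to q\ne0$, then admissible vectors at the $q_\nu$ can be chosen so that a subsequence converges to an admissible vector at $q$.
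\end{lemma}

\begin{proof}
We have $\|q(t)\|_*\le\|\tilde q(t)\|$, with equality at $0$. So (a) follows from Lemma \ref{variation}(c) and the concavity of the logarithm.

For (b), choose $\tilde q$ with $P\tilde q=q$ and $\|\tilde q\|=\|q\|_*$. It has least norm in its coset modulo $Q^0\cap\ker\kappa$. By the Hahn--Banach theorem there is a functional $\mu=(\mu_j)$ on $Q_y^0$ of norm one which vanishes on $Q^0_y\cap\ker\kappa$ and satisfies $\mu(\tilde q)=\|\tilde q\|$. The first condition says that $\mu$ is the image of some $v\in T_yY$. The second says that $\mu_j=\overline{\tilde q_j}/|\tilde q_j|$ whenever $\tilde q_j\ne0$. Take a disc in $Y$ with velocity $v$. Since $\Theta(\tilde q_j)$ lies over $\mu_j$, we can extend $\tilde q$ over this disc so that (iii) holds.

The map $\kappa$ has constant rank on $Q^0$, so $v$ can be chosen locally bounded. By (F1), the velocities of the discs $\tilde q_\nu(t)$ are then bounded, and a subsequence converges. Conditions (i) and (ii) pass to the limit. So does (iii) for the components with non-zero limit, because $\Theta$ is continuous. For the other components the limiting velocity is tangent to the zero section, because $\Theta$ is invariant under positive scaling. Hence the limit is the velocity of a disc satisfying (i)--(iii).
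\end{proof}

\subsection{Propagation of the maximum}

We use the theorem of Bony and Brezis \cite{Bon,Bre} in the following form. Let $F$ be a closed subset of a manifold and $V$ a smooth vector field. Suppose that $dh(V)=0$ at $x\in F$ whenever $h$ is smooth near $x$ and $h|_F$ has a local maximum at $x$. Then $F$ is invariant under the flow of $V$. The exponential test function below is also taken from Bony's argument.

\begin{proof}[Proof of Theorem \ref{maxprinciple}]
Suppose that $\{\|P\|\ge c\}$ is compact and non-empty. Choose a compact neighbourhood $Z$ of this set in $Y$. The maximum of $\|P\|$ on $Z$ is strictly larger than its maximum on the frontier of $Z$, if the frontier is non-empty. Choose $q\in E^0$ realizing the former, and an index $j$ with $q_j\ne0$. For $0<\delta<1$ consider the function
\[ u=(1-\delta)\log\|q\|+\delta\log\|q_j\|-\log\|q\|_* \]
on the bundle of lines $\PP(E^0)|_Z$. It is at most $\log\|P\|$. So for small $\delta$, the set $K$ where $u$ is maximal is a non-empty compact set lying over the interior of $Z$, on which $q_j\ne0$.

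By Lemmas \ref{variation}(a) and \ref{admissible}(a), $\Delta u\ge0$ along every admissible disc centred at a point with $q_j\ne0$. At a point of $K$ equality holds. So by Lemma \ref{variation}(b):
\begin{equation}\label{tangent}
\text{at a point of $K$, every admissible vector maps to some $e^{i\theta}\Theta(q_j)$ in $\PP(\QT_j)$.}
\end{equation}

Let $F\subset\QT_j\setminus0$ be the set of all differentials $q_j$ with $[q]\in K$, taken with all markings. It is closed and $\C^*$-invariant, and its image in moduli space is compact.

Let $h$ be a smooth function such that $h|_F$ has a local maximum at $q_j^*$, where $[q^*]\in K$. We claim that $dh(\Theta)=0$ there. The differential of $h$ at $q_j^*$ vanishes along the $\C^*$-orbit. Restricting $h$ to a slice, we may therefore assume that it is a function on $\PP(\QT_j)$. We also regard it as a function on $\PP(E^0)$ near $[q^*]$.

Let $x$ be local coordinates on $\PP(E^0)$ centred at $[q^*]$, and fix $k>0$. For $\epsilon>0$ put
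\[ H=e^{kh}-|x|^4,\qquad u_\epsilon=u+\epsilon H. \]
On the intersection of $K$ with a small closed ball, $H$ has a strict maximum at $[q^*]$. So the points where $u_\epsilon$ is maximal on this ball converge to $[q^*]$ as $\epsilon\to0$. At such a point $\Delta u_\epsilon\le0$ and $\Delta u\ge0$ along every admissible disc. The Levi form of $H$ is therefore non-positive on admissible vectors there. Let $\epsilon\to0$ and use Lemma \ref{admissible}(b) and \eqref{tangent}. We obtain
\[ \partial\bar\partial h(\Theta,\overline\Theta)+k\,|\partial h(\Theta)|^2\le0\qquad\text{at }q_j^*. \]
Since $k$ is arbitrary, the claim follows.

Now let $\mathcal S\subset\QT_j$ be a stratum of differentials of largest dimension among those meeting $F$. By (F1), $F$ is contained in $\mathcal S$ near each point of $F\cap\mathcal S$. The field $\Theta$ is smooth on $\mathcal S$, and smooth functions on $\mathcal S$ extend locally to $\QT_j$. So the claim and the Bony--Brezis theorem show that $F\cap\mathcal S$ is invariant under the geodesic flow. It is also invariant under $\C^*$, and hence under $GL_2^+(\R)$. By (F3) its image in moduli space is unbounded, a contradiction.
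\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} L. Ahlfors and L. Bers, Riemann's mapping theorem for variable metrics, \emph{Ann. of Math.} 72 (1960).

\bibitem{Bon} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es, \emph{Ann. Inst. Fourier} 19 (1969).

\bibitem{Bre} H. Brezis, On a characterization of flow-invariant sets, \emph{Comm. Pure Appl. Math.} 23 (1970).

\bibitem{DW} R. Donagi and E. Witten, Supermoduli space is not projected, \emph{Proc. Sympos. Pure Math.} 90 (2015).

\bibitem{EKK} C. Earle, I. Kra and S. Krushkal, Holomorphic motions and Teichm\"uller spaces, \emph{Trans. Amer. Math. Soc.} 343 (1994).

\bibitem{EMMW} A. Eskin, C. McMullen, R. Mukamel and A. Wright, Billiards, quadrilaterals and moduli spaces, \emph{J. Amer. Math. Soc.} 33 (2020).

\bibitem{For} G. Forni, Deviation of ergodic averages for area-preserving flows on surfaces of higher genus, \emph{Ann. of Math.} 155 (2002).

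\bibitem{Jah} P. Jahnke, Submanifolds with splitting tangent sequence, \emph{Math. Z.} 251 (2005).

\bibitem{Kee} S. Keel, Basepoint freeness for nef and big line bundles in positive characteristic, \emph{Ann. of Math.} 149 (1999).

\bibitem{Mas75} H. Masur, On a class of geodesics in Teichm\"uller space, \emph{Ann. of Math.} 102 (1975).

\bibitem{Mas76} H. Masur, The extension of the Weil--Petersson metric to the boundary of Teichm\"uller space, \emph{Duke Math. J.} 43 (1976).

\bibitem{Mas86} H. Masur, Closed trajectories for quadratic differentials with an application to billiards, \emph{Duke Math. J.} 53 (1986).

\bibitem{MMW} C. McMullen, R. Mukamel and A. Wright, Cubic curves and totally geodesic subvarieties of moduli space, \emph{Ann. of Math.} 185 (2017).

\bibitem{Mok} N. Mok, On holomorphic immersions into K\"ahler manifolds of constant holomorphic sectional curvature, \emph{Sci. China Ser. A} 48 (2005).

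\bibitem{Mol} M. M\"oller, Variations of Hodge structures of a Teichm\"uller curve, \emph{J. Amer. Math. Soc.} 19 (2006).

\bibitem{Roy} H. Royden, Automorphisms and isometries of Teichm\"uller space, in \emph{Advances in the Theory of Riemann Surfaces}, Ann. of Math. Studies 66 (1971).

\bibitem{VdV} A. Van de Ven, A property of algebraic varieties in complex projective spaces, in \emph{Colloque de G\'eom\'etrie Diff\'erentielle Globale (Bruxelles, 1958)}, 1959.

\bibitem{Vee89} W. Veech, Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards, \emph{Invent. Math.} 97 (1989).

\bibitem{Vee90} W. Veech, Moduli spaces of quadratic differentials, \emph{J. Analyse Math.} 55 (1990).

\bibitem{Wol} S. Wolpert, Geometry of the Weil--Petersson completion of Teichm\"uller space, \emph{Surveys in Differential Geometry} VIII (2003).

\bibitem{Wri} A. Wright, Totally geodesic submanifolds of Teichm\"uller space, \emph{J. Differential Geom.} 115 (2020).

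\end{thebibliography}

\end{document}
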